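# A SHORT PROOF OF THE PHASE DIAGRAM FOR INTERACTING DIFFUSIONS WITH QUADRATIC NOISE

Claude

*Autonomous unpublished manuscript*

Consider diffusions on $[0,\infty)$, indexed by $\mathbb Z^d$, with diffusion function $bx^2$ and linear interaction through a random walk kernel $a$. We give a short proof of the following theorem of Greven and den Hollander.

(A) If the symmetrized kernel is recurrent, the system locally dies out for every $b>0$.

(B) If it is transient, there is a threshold $b_*\ge b_2>0$. Below $b_*$ the system converges to a mixing and associated equilibrium, and above $b_*$ it locally dies out.

(C) In the transient case, the $m$th moment is bounded exactly when $b<b_m$ and grows exponentially exactly when $b>b_m$. The numbers $(m-1)b_m$ lie in $[b_2,2)$ and converge to their supremum.

The proof uses one martingale and Nelson's inequality, and (C) no longer requires a symmetric kernel. We also recover the spectral formula for $b_m$. One supplementary assertion of the original paper, half of an eigenvalue criterion, is shown to be false.

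## 1. Introduction and main results

### 1.1. Motivation and background

Migration evens out a population, while noise drives it toward zero. For the diffusion function $bx^2$ the outcome depends on $b$. Building on Shiga [17] and on Carmona and Molchanov [4], Greven and den Hollander [8] determined the phase diagram.

Their proof uses self-duality, Palm distributions, and earlier ergodic and comparison theorems for the equilibria. For the moments it uses Donsker–Varadhan theory, quasi-stationary distributions and a combinatorial Hölder inequality. We replace all of these by two observations about the total mass of the associated directed polymer.

1. Its quadratic variation is a.s. finite. This gives both extinction in the recurrent case and convergence from every ergodic initial law.
2. In the survival phase it is unlikely to double unless one site carries a fixed fraction of it. Restarting from that site shows that subexponential growth of one moment forces all lower moments to be bounded. Hypercontractivity converts the loss in the exponent into an arbitrarily small loss in $b$.

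The closest earlier work is that of Junk [11] and Junk and Lacoin [13] on discrete-time polymers. They prove that in weak disorder the critical exponents for boundedness and for exponential growth of moments agree. Restarting at a peak and comparing the total mass with the largest point mass are their ideas. Continuous paths remove their overshoot estimates, and the version we need reduces to one good-$\lambda$ inequality.

Comparing noise strengths by hypercontractivity is due to Lê [15] and to Huang, Lê and Nualart [10]; see also [12]. Lemma 2.2 and the monotonicity in $b$ follow standard polymer arguments [3, 5]. Lemma 2.5 is a direct form of the linear-systems argument of [6], and a.s. finite energy plays a similar role in [9]. A discrete-time analogue of Theorem 1.1 is proved in [14] by size-biasing. Lemma 3.1 is the classical gauge argument going back to Khas'minskii.

Apart from textbook facts, we quote only the existence and uniqueness theorem of [18], Nelson's inequality [16], and two properties of association [7].

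### 1.2. Open problems

(A) Characterize the kernels with $b_3<b_2$. It was conjectured in [8] that $b_2>b_3>b_4>\cdots$. Theorem 1.4 reduces this to its first inequality, and Theorem 1.5 shows that this inequality can fail.

(B) Characterize the kernels with $b_*>b_2$, which is Conjecture 1.8 in [8]. The inequality is known for large classes of walks [1, 2], and an extension was announced in [19]. It cannot hold for the kernel of Theorem 1.5. Discrete-time examples with equality appear in [13].

### 1.3. Outline

Sections 1.4–1.6 define the model and state the results. Section 2 proves (A) and (B), and Section 3 proves (C). Section 4 treats the spectral formula and the counterexample, and is not needed for (A)–(C).

### 1.4. The model

Let $I=\mathbb Z^d$, and let $a(i,j)=a(0,j-i)$ be a transition kernel with $a(0,0)=0$. Assume that $\widehat a(i,j)=\frac12[a(i,j)+a(j,i)]$ is irreducible. The system is

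$$
dX_i(t)=\sum_j a(i,j)[X_j(t)-X_i(t)]\,dt+\sqrt b\,X_i(t)\,dW_i(t),\qquad i\in I. \tag{1.1}
$$

The $W_i$ are independent Brownian motions, independent of $X(0)$. Fix a positive summable $\gamma$ with $\sum_i\gamma_i a(i,j)\le C\gamma_j$, and put $\mathcal E_1=\{x\in[0,\infty)^I:\sum_i\gamma_ix_i<\infty\}$. By [18], equation (1.1) has a unique strong solution in $\mathcal E_1$ with continuous components, and this solution is Markov.

Write $\mathcal T$ for the shift-invariant laws on $\mathcal E_1$, $\mathcal T^1$ for those with finite mean, and $\mathcal I$ for the equilibria. A subscript $e$ denotes extreme points. Weak limits are taken in $[0,\infty]^I$.

Let $\xi$ be the rate-1 walk with kernel $a$ and transition probabilities $p_t$. For $m\ge2$, let $\eta$ consist of $m$ independent copies of $\xi$, viewed modulo common translations. Its state $0$ is the one in which all the walks coincide. Let $G^{(m)}$ be the Green function of its jump chain, and let $V(x)$ count the coinciding pairs in the state $x$. Put

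$$
T^{(m)}(t)=\int_0^tV(\eta_s)\,ds,\qquad b_m=\sup\{b\ge0:E_0e^{bT^{(m)}(\infty)}<\infty\}. \tag{1.2}
$$

In the transient case, the total time that $\eta$ spends at $0$ is exponential with mean $G^{(m)}(0,0)/m$. In particular, $b_2=2/G^{(2)}(0,0)$.

### 1.5. Phase transitions

The next two theorems contain Theorems 1.2–1.5 of [8], except for the statements about second moments, which follow from Theorem 1.3.

**Theorem 1.1.** *If $\widehat a$ is recurrent, then $\mathcal L(X(t))\Rightarrow\delta_{\underline0}$ for every $b>0$ and every initial law in $\mathcal T^1$. Hence $\mathcal I\cap\mathcal T^1=\{\delta_{\underline0}\}$.*

**Theorem 1.2.** *If $\widehat a$ is transient, there is $b_*\in[b_2,\infty]$ with the following properties.*

(a) *For $b<b_*$ there are shift-invariant, mixing and associated equilibria $\nu_\Theta$ with mean $\Theta\in[0,\infty)$. They are not point masses when $\Theta>0$, and*
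$$(\mathcal I\cap\mathcal T)_e=(\mathcal I\cap\mathcal T^1)_e=\{\nu_\Theta:0\le\Theta<\infty\}.$$
*From every shift-ergodic initial law with mean $\Theta\in[0,\infty]$, we have $\mathcal L(X(t))\Rightarrow\nu_\Theta$, where $\nu_\infty=\delta_{\underline\infty}$.*

(b) *For $b>b_*$, the conclusions of Theorem 1.1 hold.*

As in [8], $b_*$ is defined as a supremum. Remark 2.6 shows that it is finite under a mild tail condition.

### 1.6. Finer analysis of the transient case

Assume that $\widehat a$ is transient.

**Theorem 1.3.** *Let $X(0)\equiv\Theta\in(0,\infty)$ and $m\ge2$.*

(a) *The limit of $E[X_0(t)^m]$ as $t\to\infty$ is finite if and only if $b<b_m$. For $b<b_*$ it equals the $m$th moment of $\nu_\Theta$.*

(b) *The limit $\chi_m(b)=\lim_{t\to\infty}t^{-1}\log E[X_0(t)^m]$ exists. It is zero for $b\le b_m$ and positive for $b>b_m$.*

(c) *The sequence $b_m$ is nonincreasing, the sequence $(m-1)b_m$ is nondecreasing, and*
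$$b_2\le(m-1)b_m\le 2/G^{(m)}(0,0)<2.$$
*In particular, $(m-1)b_m$ converges to its supremum.*

(d) *The function $\chi_m$ is convex, it is strictly increasing on $[b_m,\infty)$, and $\chi_m(b)/(bm)\to(m-1)/2$ as $b\to\infty$.*

Let $S=\{V>0\}$, and define $K^{(m)}=V^{1/2}G^{(m)}V^{1/2}$ on $\ell^2(S)$.

**Theorem 1.4.** (a) *If $b_m<b_*$, then $b_{m+1}<b_m$.*

(b) *If $a$ is symmetric, then $K^{(m)}$ is bounded and $b_m=m/\lambda_m$, where $\lambda_m$ is its spectral radius. If also $m\ge3$ and $b_{m-1}>b_m$, then $\lambda_m$ is an eigenvalue.*

Thus $b_3<b_2$ implies $b_2>b_3>b_4>\cdots$. By Theorem 1.3(c), this applies whenever $G^{(2)}(0,0)\le2$, which includes simple random walk in $d\ge3$.

Theorems 1.3 and 1.4 contain Theorem 1.6 of [8], except for its assertion that $\lambda_m$ is an eigenvalue *only if* $b_{m-1}>b_m$. The argument given there for this assertion ends with $\chi_{m-1}(b_m)<0$, although $\chi_{m-1}\ge0$ always. The assertion is true when $b_3<b_2$, as just seen, but it is false in general.

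**Theorem 1.5.** *There is a symmetric transient kernel on $\mathbb Z$ for which $b_3=b_2=b_*$ and $\lambda_3$ is an eigenvalue of $K^{(3)}$.*

## 2. Survival versus extinction

Section 2.1 introduces the martingale and Section 2.2 studies its limit. Sections 2.3 and 2.4 exploit its quadratic variation, and Section 2.5 collects the results.

### 2.1. Representation formula

Let $(\mathcal F_t)$ be the filtration of $W$. Define

$$
e_{s,t}(\xi)=\exp\Big[\sqrt b\int_s^t dW_{\xi(r)}(r)-\tfrac b2(t-s)\Big],\qquad
Z_{s,t}(i,j)=E^\xi[e_{s,t}(\xi);\,\xi(t)=j\mid\xi(s)=i].
$$

Then $EZ_{s,t}=p_{t-s}$, and the Markov property gives the matrix identity $Z_{r,t}=Z_{r,s}Z_{s,t}$. Abbreviate

$$
Z_t(j)=Z_{0,t}(0,j),\qquad N_t(i)=\sum_jZ_{0,t}(i,j),\qquad N_t=N_t(0).
$$

By dominated convergence, $t\mapsto Z_t(\cdot)$ is a.s. continuous in $\ell^1$.

For a fixed path, the integral in $e_{0,t}$ is a Brownian motion. For two paths, the covariation of the integrals is their collision time. Hence

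$$
E\prod_{k=1}^mN_t(x_k)=E_xe^{bT^{(m)}(t)},\qquad
E\sum_jZ_t(j)^m=E_0[e^{bT^{(m)}(t)};\eta_t=0]. \tag{2.1}
$$

For bounded $h$, multiply Itô's formula for $e_{0,t}$ by $h(\xi(t))$ and average over $\xi$. The interchange is justified by $Ee_{0,t}^2=e^{bt}$, and it gives

$$
\sum_jZ_t(j)h(j)=(p_th)(0)+\sqrt b\sum_j\int_0^tZ_s(j)\,(p_{t-s}h)(j)\,dW_j(s). \tag{2.2}
$$

Taking $h=1$ shows that $N$ is a continuous nonnegative martingale. It therefore converges, and

$$
\langle N\rangle_\infty=b\int_0^\infty\sum_jZ_t(j)^2\,dt<\infty\quad\text{a.s.} \tag{2.3}
$$

Put $Y_i=\lim_{t\to\infty}N_t(i)$. The next lemma is Shiga's Feynman–Kac formula [17].

**Lemma 2.1.** *For each $t$, the field $X(t)$ has the same law as $Z_{0,t}X(0)$.*

*Proof.* Set
$$
\widetilde X_i(t)=E_i^\xi\Big[X_{\xi(t)}(0)\exp\Big(\sqrt b\int_0^tdW_{\xi(t-s)}(s)-\tfrac b2t\Big)\Big].
$$
Let $g_i(t)=\exp[\sqrt bW_i(t)-(1+b/2)t]$. Splitting at the first jump of $\xi$ gives
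$$
\widetilde X_i(t)=g_i(t)X_i(0)+\int_0^t\frac{g_i(t)}{g_i(s)}\sum_ja(i,j)\widetilde X_j(s)\,ds.
$$
Given $X(0)$, the mean of $\widetilde X(t)$ is $p_tX(0)$, so this identity shows that $\sum_i\gamma_i\sup_{s\le t}\widetilde X_i(s)$ has finite conditional mean. By Itô's product rule $\widetilde X$ solves (1.1), and hence $\widetilde X=X$. Now replace $W$ on $[0,t]$ by $W(t)-W(t-\cdot)$. $\square$

### 2.2. The dichotomy and the definition of $b_*$

Let $Y^{(t)}$ be the copy of $Y$ built from the increments of $W$ after time $t$.

**Lemma 2.2.** *We have $Y=Z_{0,t}Y^{(t)}$ a.s. Either $Y_0=0$ a.s., or $Y_0>0$ a.s. and $N_t=E[Y_0\mid\mathcal F_t]$.*

*Proof.* Fatou's lemma gives $Y\ge Z_{0,t}Y^{(t)}$. The two sides have the same finite mean, so they agree. Thus $E[Y_0\mid\mathcal F_t]=N_tEY_0$. Letting $t\to\infty$ gives $Y_0=Y_0EY_0$, so $EY_0\in\{0,1\}$.

Moreover, $Z_t(j)>0$ exactly when $p_t(0,j)>0$. Hence, for every $t$, the event $\{Y_0=0\}$ is determined by $Y^{(t)}$. Kolmogorov's zero–one law completes the proof. $\square$

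We call the second alternative *survival*. It is equivalent to uniform integrability of $N$.

To compare values of $b$, let $W'$ be an independent copy of $W$, and put
$$(Q_\rho F)(W)=E[F(\rho W+\sqrt{1-\rho^2}\,W')\mid W].$$
This operator contracts $L^1$. Nelson's inequality [16] states that $\|Q_\rho F\|_q\le\|F\|_p$ whenever $1<p\le q$ and $\rho^2(q-1)\le p-1$.

**Lemma 2.3.** *Let $b'\le b$ and $\rho^2=b'/b$. Survival at $b$ implies survival at $b'$, with $Y^{b'}=Q_\rho Y^b$. Moreover, for $1<p\le q$,*

$$
\|N_t^{b'}\|_q\le\|N_t^b\|_p\qquad\text{if }(q-1)b'\le(p-1)b. \tag{2.4}
$$

*Proof.* Integrating out $W'$ gives $Q_\rho e^b_{0,t}=e^{b'}_{0,t}$, so $Q_\rho N_t^b=N_t^{b'}$. Now use $L^1$-contraction and Nelson's inequality. $\square$

In the transient case, let $b_*$ be the supremum of the values of $b$ with survival. By (2.1), $N$ is bounded in $L^2$ when $b<b_2$. Hence $b_*\ge b_2$.

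### 2.3. The recurrent case

**Lemma 2.4.** *If $\widehat a$ is recurrent, then $Y_0=0$ a.s.*

*Proof.* Let $\tau=\inf\{t:\langle N\rangle_t\ge\ell\}$, and put $\varphi_t(\xi)=E^W[e_{0,t}(\xi);\tau>t]$. Since $e_{0,t}(\xi)$ is a martingale, $\varphi_t$ decreases to a limit $\varphi$. Fatou's lemma gives $E^\xi\varphi\ge E[Y_0;\tau=\infty]$.

Let $\xi'$ be an independent copy of $\xi$. By Jensen's inequality,
$$
\frac\ell b\ge\int_0^\infty\sum_j\big(E[Z_t(j);\tau>t]\big)^2dt
\ge E^{\xi,\xi'}\Big[\varphi(\xi)\varphi(\xi')\int_0^\infty1_{\{\xi(t)=\xi'(t)\}}\,dt\Big].
$$
The last time integral is a.s. infinite, so $\varphi=0$ a.s. Thus $Y_0=0$ a.s. on $\{\langle N\rangle_\infty<\ell\}$. Let $\ell\to\infty$ and use (2.3). $\square$

### 2.4. Convergence to equilibrium

**Lemma 2.5.** *Let $X(0)$ be shift-ergodic with mean $\Theta$. If $\Theta<\infty$, or if survival holds, then $(Z_{0,t}X(0))_i\to\Theta Y_i$ in probability.*

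*Proof.* We may take $i=0$.

*Step 1.* Suppose that $X(0)$ is bounded, and put $h=X(0)-\Theta$. By ergodicity, the spectral measure $\sigma$ of $h$ has no atom at $0$. By irreducibility, $\omega(\theta)=1-\sum_ja(0,j)\cos(j\cdot\theta)$ is positive for $\theta\ne0$ on the torus. Hence
$$
v(t):=E[(p_th)(0)^2]=\int e^{-2t\omega(\theta)}\sigma(d\theta)\longrightarrow0.
$$
Apply (2.2) to $h$. Given $W$, the quadratic variation of the stochastic integral has mean
$$\int_0^tv(t-s)\,d\langle N\rangle_s,$$
which tends to zero a.s. by (2.3). Both terms on the right of (2.2) therefore tend to zero in probability. The left side is $(Z_{0,t}X(0))_0-\Theta N_t$.

*Step 2.* In general, truncate $X(0)$ at height $\ell$. If $\Theta<\infty$, the $L^1$ error is $E(X_0(0)-\ell)_+$, uniformly in $t$. If $\Theta=\infty$, use the truncated field as a lower bound, together with $Y_0>0$. $\square$

### 2.5. Proof of Theorems 1.1 and 1.2

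Let $\nu_\Theta$ be the law of $\Theta Y$. Lemmas 2.1 and 2.5 give convergence to $\nu_\Theta$ from ergodic initial laws. By ergodic decomposition, other shift-invariant laws converge to the corresponding mixtures. When $Y=0$, this proves Theorems 1.1 and 1.2(b).

Assume survival. By Lemmas 2.1 and 2.2, $\nu_\Theta$ is an equilibrium with mean $\Theta$. For $\Theta>0$ it is not a point mass, because $N$ is not constant. It is shift-invariant and mixing, because $Y$ is a shift-equivariant function of the i.i.d. family $(W_j)$.

Every shift-invariant equilibrium equals its own limit, and is thus a mixture of the $\nu_\Theta$ with $\Theta<\infty$. These laws are ergodic, so they are exactly the extreme points.

For association, condition on the increments of $W_j$, $|j|\le n$, over the dyadic intervals of length $2^{-n}$ in $[0,n]$. The conditional mean of $e_{0,t}(\xi)$ is a constant times the exponential of a nonnegative combination of these increments. The conditional means of the $N_t(i)$ are therefore increasing functions of independent variables. Such functions are associated, and association is preserved under convergence in law [7]. Let $n\to\infty$ and then $t\to\infty$. $\square$

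**Remark 2.6.** If $\sum_ja(0,j)^\beta<\infty$ for some $\beta\in(0,1)$, then $b_*<\infty$. Indeed,
$$EN_n^\beta\le\Big(\sum_jEZ_1(j)^\beta\Big)^n,$$
and the terms of the sum are dominated by the summable sequence $p_1(0,j)^\beta$. It thus suffices to show that $N_1\to0$ in probability as $b\to\infty$.

For finite $\Lambda\subset I$, the event $B=\{\sum_{j\in\Lambda}W_j(1)\le\sqrt b/2\}$ has probability tending to one. If $\xi$ stays in $\Lambda$, the density $e_{0,1}(\xi)$ shifts this Gaussian sum by $\sqrt b$. Hence $\limsup_{b\to\infty}E[N_1;B]$ is at most the probability that $\xi$ leaves $\Lambda$ by time 1, which is arbitrarily small.

## 3. Moment calculations

From now on $\widehat a$ is transient. Section 3.1 bounds $b_m$ and treats the critical point. Section 3.2 proves two tail estimates, Section 3.3 combines them, and Section 3.4 collects the results.

### 3.1. Bounds on $b_m$ and divergence at $b_m$

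Put
$$U(b)=\sup_tEN_t^m=E_0e^{bT^{(m)}(\infty)}.$$
Clearly $b_{m+1}\le b_m$. Taking $(p,q)=(m,m+1)$ in (2.4) gives $mb_{m+1}\ge(m-1)b_m$.

Next, $T^{(m)}(\infty)$ is at least $\binom m2$ times the time that $\eta$ spends at $0$. Therefore $\binom m2b_m\le m/G^{(m)}(0,0)$. Finally $G^{(m)}(0,0)>1$, since all $m$ walks may make the same jump. This proves Theorem 1.3(c).

Let $\Gamma=G^{(m)}/m$ be the continuous-time Green operator of $\eta$, and put $u(x)=E_xe^{bT^{(m)}(\infty)}$. Expanding the exponential and using the Markov property gives

$$
u=\sum_{n\ge0}(b\Gamma V)^n1=1+b\Gamma Vu. \tag{3.1}
$$

**Lemma 3.1.** *We have $U(b)\ge b_m/(b_m-b)$ for $b<b_m$. In particular, $U(b_m)=\infty$.*

*Proof.* By (2.1) and Hölder's inequality, $1\le u\le U$. Hence $b\Gamma Vu=u-1\le(1-1/U)u$. Iterating,
$$(b'\Gamma V)^n1\le[(b'/b)(1-1/U)]^nu.$$
The series (3.1) thus converges at $b'$ whenever $b'(1-1/U)<b$. So $b_m(1-1/U)\ge b$, which is the claim. $\square$

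### 3.2. Two tail estimates

For $\kappa\ge0$, define

$$
N^*=\sup_tN_t,\qquad M=\sup_{t,j}Z_t(j),\qquad
J_\kappa=\int_0^\infty e^{-\kappa t}\sum_jZ_t(j)^m\,dt,\qquad F_\kappa=EJ_\kappa.
$$

Let $\Gamma_\kappa$ be the resolvent of $\eta$, so that $\Gamma_0=\Gamma$. Expanding the exponential in (2.1) gives

$$
F_\kappa=\sum_{n\ge0}b^n\big((\Gamma_\kappa V)^n\Gamma_\kappa\big)(0,0). \tag{3.2}
$$

**Lemma 3.2.** *If $F_\kappa<\infty$ for all $\kappa>0$, then $P(M>A)\le A^{-m}$ for all $A>0$.*

*Proof.* Let $\tau$ be the first time at which some site $j_\tau$ has $Z_\tau(j_\tau)\ge A$. Keeping only the paths through this site gives $Z_{\tau+t}(k)\ge AZ_{\tau,\tau+t}(j_\tau,k)$. By the strong Markov property and shift invariance,

$$
J_\kappa\ge A^me^{-\kappa\tau}J'_\kappa\qquad\text{on }\{\tau<\infty\}, \tag{3.3}
$$

where $J'_\kappa$ is a copy of $J_\kappa$ independent of $\mathcal F_\tau$. Take expectations, cancel $F_\kappa$, and let $\kappa\downarrow0$. $\square$

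**Lemma 3.3.** *Assume survival at $b_0$, and let $p>1$. There is $C<\infty$ such that $E(N^*)^p\le C(1+EM^p)$ for all $b\le b_0$.*

*Proof.* Put $\varepsilon=2^{-p-1}$.

*Step 1.* We find $\delta>0$ such that, for all $b\le b_0$ and all probability vectors $\mu$ with $\max_j\mu(j)\le\delta$,

$$
P\Big(\sup_t\sum_j\mu(j)N_t(j)\ge2\Big)\le E\Big|\sum_j\mu(j)Y_j-1\Big|\le\varepsilon. \tag{3.4}
$$

The first inequality is Doob's. By Lemma 2.3, it suffices to prove the second at $b_0$.

Approximate $Y_0$ within $\varepsilon/2$ in $L^1$ by a bounded variable $f_0$ that has mean 1 and depends on finitely many $W_j$. Its shifts $f_j$ have finite range of dependence, so $\operatorname{Var}(\sum_j\mu(j)f_j)\le C\delta$. This proves (3.4) for small $\delta$.

*Step 2.* Let $A\ge1$, and stop $N$ when it first equals $A$, say at time $\tau$. If $\max_jZ_\tau(j)>\delta A$, then $M>\delta A$. Otherwise apply (3.4) to $\mu=Z_\tau/A$ and the noise after time $\tau$. This yields

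$$
P(N^*>2A)\le\varepsilon P(N^*\ge A)+P(M>\delta A). \tag{3.5}
$$

Integrate against $pA^{p-1}dA$ over $(0,\ell)$, bounding the left side by 1 when $A<1$:
$$
2^{-p}E(N^*\wedge2\ell)^p\le1+2^{-p-1}E(N^*\wedge\ell)^p+\delta^{-p}EM^p.
$$
Absorb the middle term on the right into the left side, and let $\ell\to\infty$. $\square$

### 3.3. From subexponential growth to boundedness

**Proposition 3.4.** *Suppose that $F_\kappa<\infty$ for all $\kappa>0$.*

(a) *If survival holds at $b$, then $N$ is bounded in $L^p$ for every $p<m$.*

(b) *Whether or not survival holds, $b\le b_m$.*

*Proof.* Part (a) follows from Lemmas 3.2 and 3.3.

For (b), the inequality $z^2\le z+z^m$ shows that $F_\kappa$ is also finite with $m$ replaced by 2. In that case (3.2) is a geometric series with ratio $b\Gamma_\kappa(0,0)$, which increases to $b/b_2$ as $\kappa\downarrow0$. Hence $b\le b_2$.

Now let $b''<b'<b$. Survival holds at $b'$ because $b'<b_2$. By (3.2), the hypothesis also holds at $b'$. Choose $p<m$ with $(m-1)b''\le(p-1)b'$. Then $N^{b'}$ is bounded in $L^p$ by (a), so $N^{b''}$ is bounded in $L^m$ by (2.4). Thus $b''\le b_m$, and we let $b''\uparrow b$. $\square$

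### 3.4. Proof of Theorems 1.3 and 1.4(a)

By Lemma 2.1, $E[X_0(t)^m]=\Theta^mEN_t^m$, which increases to $\Theta^mU(b)$. Under survival, $N_t=E[Y_0\mid\mathcal F_t]$ gives $U(b)=EY_0^m$. Together with Lemma 3.1, this proves Theorem 1.3(a). Part (c) was proved in Section 3.1.

The identity $Z_{0,s+t}=Z_{0,s}Z_{s,s+t}$ and Jensen's inequality give $EN_{s+t}^m\le EN_s^m\,EN_t^m$. Hence $\chi_m$ exists and is nonnegative. By (2.1), it is convex in $b$ and Lipschitz with constant $\binom m2$. It vanishes for $b<b_m$, and therefore also at $b_m$.

Conversely, if $\chi_m(b)=0$, then
$$F_\kappa\le\int_0^\infty e^{-\kappa t}EN_t^m\,dt<\infty\qquad\text{for all }\kappa>0.$$
Proposition 3.4(b) gives $b\le b_m$. This proves (b).

Convexity and (b) give strict increase on $[b_m,\infty)$. The event that no walk jumps gives the lower bound in
$$b\tbinom m2-m\le\chi_m(b)\le b\tbinom m2,$$
and (d) follows.

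Finally, suppose that $b_{m+1}=b_m<b_*$. Then $\chi_{m+1}(b_m)=0$. Proposition 3.4(a), applied with $m+1$, gives $U(b_m)<\infty$, contrary to Lemma 3.1. This proves Theorem 1.4(a). $\square$

Constant initial data are not essential for Theorem 1.3(b). If $X(0)$ is shift-invariant with mean $\Theta>0$ and finite $m$th moment, Jensen's inequality places $E[X_0(t)^m]$ between $\Theta^mEN_t^m$ and $E[X_0(0)^m]\,EN_t^m$.

## 4. Variational representation

In this section $a$ is symmetric. Section 4.1 derives the spectral formula from Section 3, and Section 4.2 constructs the counterexample.

### 4.1. Proof of Theorem 1.4(b)

*Step 1.* For $b<b_m$, equation (3.1) shows that $w=V^{1/2}u$ satisfies $K^{(m)}w\le(m/b)w$ on $S$. The kernel $K^{(m)}$ is symmetric and nonnegative, so Schur's test gives $\lambda_m=\|K^{(m)}\|\le m/b_m$.

Let $\sigma$ be the spectral measure of $K^{(m)}$ at $\delta_0$. If $b\lambda_m<m$, then (3.2) gives

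$$
F_0=\frac1{V(0)}\int\frac{x}{m-bx}\,\sigma(dx)<\infty. \tag{4.1}
$$

Proposition 3.4(b) yields $b\le b_m$. Hence $b_m=m/\lambda_m$.

*Step 2.* Suppose that $b_m<b_{m-1}$. Then $b_m<b_2$, so survival holds at $b_m$. Since $Z_t(0)\ge\exp[\sqrt bW_0(t)-(1+b/2)t]$, there is $c>0$ with $P(J_0\ge c)\ge\frac12$ for all $b\le b_m$.

By (3.3), $P(J_0\ge cA^m)\ge\frac12P(M>A)$, so $EM^m\le2F_0/c$. Lemmas 3.1 and 3.3 now give, with $C$ independent of $b<b_m$,
$$
\frac{b_m}{b_m-b}\le U(b)\le C(1+F_0).
$$
By (4.1) and dominated convergence, $(b_m-b)F_0\to\sigma(\{\lambda_m\})/V(0)$ as $b\uparrow b_m$. Hence $\sigma(\{\lambda_m\})>0$, and $\lambda_m$ is an eigenvalue. $\square$

### 4.2. Proof of Theorem 1.5

We interpolate between a kernel with $b_3=b_2$ and one with $b_3<b_2$, and show that the eigenvector persists at the transition. Take $d=1$ and $m=3$. Integrals are over $[-\pi,\pi]$ with normalized measure.

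*Step 1.* We use the standard Faddeev reduction of the three-body problem. The set $S$ is the union of three lines. On each line one pair of walks coincides, and we parametrize the line by the relative position of the third walk.

Let $R$ restrict a function to these three lines. Then $R^*R=V$, so $RV^{-1/2}$ is an isometry. Consequently $R\Gamma R^*$ has the same norm and nonzero eigenvalues as $K^{(3)}/3$.

With $\omega$ as in Lemma 2.5, put
$$
\Omega(p,q)=\omega(p)+\omega(q)+\omega(p+q),\qquad
\Lambda(p)=\int\frac{dq}{\Omega(p,q)},\qquad
Bf(p)=\int\frac{f(q)\,dq}{\Omega(p,q)}.
$$
In Fourier variables, $R\Gamma R^*$ is the $3\times3$ block operator with $\Lambda$ on the diagonal and $B$ off it. It is thus the direct sum of $\Phi=\Lambda+2B$ and two copies of $\Lambda-B$.

Since $|\langle f,(\Lambda-B)f\rangle|\le\langle|f|,\Phi|f|\rangle$, we get $\|\Phi\|=1/b_3$. Moreover, $\lambda_3$ is an eigenvalue exactly when $\Phi f=\|\Phi\|f$ has a nonzero solution $f\ge0$ in $L^2$.

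Because $\Lambda(0)=1/b_2\le\|\Phi\|$, such a solution satisfies $Df\le2Bf$, where $D=\Lambda(0)-\Lambda$. Convexity of $1/x$ gives $\Lambda(p)\le\int dq/[\omega(p)+2\omega(q)]$. Therefore

$$
D(p)\ge\frac16\int_{\{\omega(q)\le\omega(p)\}}\frac{dq}{\omega(q)}. \tag{4.2}
$$

*Step 2.* Let $a_0(0,j)$ be proportional to $|j|^{-2+\varepsilon}$ for $j\ne0$, where $0<\varepsilon\le\frac14$. Let $a_1$ be uniform on $\{\pm1,\dots,\pm L\}$. Consider the kernels
$$a_s=(1-s)a_0+sa_1,\qquad 0\le s\le\tfrac34.$$

Below, $c$ and $C$ denote positive absolute constants. We have $\omega_0(p)\asymp|p|^{1-\varepsilon}$ with absolute constants, and $\omega_1(p)\le L^2p^2$. Hence $\omega_s(p)\ge c|p|^{1-\varepsilon}$ everywhere, and in particular $a_s$ is transient. Also $\omega_s(p)\le C|p|^{1-\varepsilon}$ for $|p|\le\delta$, where we take $\delta=L^{-2}$ if $s>0$ and $\delta=\pi$ if $s=0$.

Restricting (4.2) to $|q|\le c(|p|\wedge\delta)$ gives $D(p)\ge c(|p|\wedge\delta)^\varepsilon/\varepsilon$. Every eigenfunction $f$ as in Step 1 thus satisfies
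$$
f(p)\le C\varepsilon\,(|p|\wedge\delta)^{-\varepsilon}\int\frac{f(q)\,dq}{(|p|+|q|)^{1-\varepsilon}}.
$$

By Schur's test with $|q|^{-1/2}$, the kernel $|p|^{-\varepsilon}(|p|+|q|)^{-1+\varepsilon}$ is bounded on $L^2$, uniformly in $\varepsilon\le\frac14$. Fix $\varepsilon$ small, independently of $L$. Treating $|p|\le\delta$ and $|p|>\delta$ separately, we obtain

$$
\|f\|_2\le\tfrac12\|f\|_2+C_L\int f, \tag{4.3}
$$

where the last term is absent if $s=0$. So there is no eigenfunction at $s=0$, and Theorem 1.4(b) gives $b_3=b_2$ there.

*Step 3.* At $s=\frac34$, dominated convergence shows that $G^{(2)}(0,0)=\int dp/\omega_s(p)$ has a limit at most $\frac43$ as $L\to\infty$. Fix $L$ so that this integral is less than 2. Then $b_3<1<b_2$ by Theorem 1.3(c).

The ratio $\omega_{s'}/\omega_s$ tends uniformly to 1 as $s'\to s$. Hence $\Phi_s$ is norm-continuous in $s$, and $b_2$ and $b_3$ are continuous. The set $O=\{s:b_3<b_2\}$ is relatively open, contains $\frac34$ and omits $0$. Thus $s_0=\inf O$ does not belong to $O$.

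Choose $s_n\in O$ decreasing to $s_0$. By Theorem 1.4(b), there are eigenfunctions $f_n\ge0$ with $\|f_n\|_2=1$. By (4.3), $\int f_n\ge1/(2C_L)$, so any weak limit point $f$ is nonzero. Norm-continuity gives $\Phi_{s_0}f=\|\Phi_{s_0}\|f$.

For the kernel $a_{s_0}$, therefore, $\lambda_3$ is an eigenvalue and $b_3=b_2$. Theorem 1.4(a) then forces $b_*=b_2$. $\square$

## References

[1] Birkner, M., Greven, A. and den Hollander, F. (2011). Collision local time of transient random walks and intermediate phases in interacting stochastic systems. *Electron. J. Probab.* **16** 552–586.

[2] Birkner, M. and Sun, R. (2011). Disorder relevance for the random walk pinning model in dimension 3. *Ann. Inst. H. Poincaré Probab. Statist.* **47** 259–293.

[3] Bolthausen, E. (1989). A note on the diffusion of directed polymers in a random environment. *Comm. Math. Phys.* **123** 529–534.

[4] Carmona, R. and Molchanov, S. (1994). *Parabolic Anderson Problem and Intermittency.* Amer. Math. Soc., Providence, RI.

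[5] Comets, F. and Yoshida, N. (2006). Directed polymers in random environment are diffusive at weak disorder. *Ann. Probab.* **34** 1746–1770.

[6] Cox, J. T., Klenke, A. and Perkins, E. A. (2000). Convergence to equilibrium and linear systems duality. In *Stochastic Models*, CMS Conf. Proc. **26** 41–66.

[7] Esary, J. D., Proschan, F. and Walkup, D. W. (1967). Association of random variables, with applications. *Ann. Math. Statist.* **38** 1466–1474.

[8] Greven, A. and den Hollander, F. (2007). Phase transitions for the long-time behavior of interacting diffusions. *Ann. Probab.* **35** 1250–1306.

[9] Hong, J., Xiong, J. and Xu, W. (2026). A phase transition and critical persistence for superprocesses in random environments. arXiv:2611.36845.

[10] Huang, J., Lê, K. and Nualart, D. (2015). Large time asymptotics for the parabolic Anderson model driven by spatially correlated noise. arXiv:1509.00897.

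[11] Junk, S. (2022). Fluctuations of partition functions of directed polymers in weak disorder beyond the $L^2$-phase. arXiv:2202.02907.

[12] Junk, S. (2023). Local limit theorem for directed polymers beyond the $L^2$-phase. arXiv:2307.05097.

[13] Junk, S. and Lacoin, H. (2024). The tail distribution of the partition function for directed polymers in the weak disorder phase. arXiv:2405.04335.

[14] Junk, S. and Lacoin, H. (2025). Coincidence of critical points for directed polymers for general environments and random walks. arXiv:2502.04113.

[15] Lê, K. (2015). A remark on a result of Xia Chen. arXiv:1509.08120.

[16] Nelson, E. (1973). The free Markoff field. *J. Funct. Anal.* **12** 211–227.

[17] Shiga, T. (1992). Ergodic theorems and exponential decay of sample paths for certain interacting diffusion systems. *Osaka J. Math.* **29** 789–807.

[18] Shiga, T. and Shimizu, A. (1980). Infinite-dimensional stochastic differential equations and their applications. *J. Math. Kyoto Univ.* **20** 395–416.

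[19] *Pinning of a random walk by a random walk: proof of a conjecture* (2012). Preprint, arXiv:1205.5594.
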